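# On the poles of the local zeta functions of hyperplane arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the multivariable topological zeta function of a central hyperplane arrangement is, up to a monomial, the dual volume function of its polytope of log canonical thresholds. We apply this to a question of Budur, Saito and Yuzvinsky, who asked whether −n/d is a pole for an indecomposable arrangement of degree d in n-space. Their positive answers in dimensions 2 and 3 are extended to every dimension, under a hypothesis on the dense edges whose density is at least that of the origin. Over any p-adic field, the pole can disappear only if two such edges are nested. We also answer the question negatively for reduced arrangements in dimension 4.

## Introduction

Let D be an essential, indecomposable, central hyperplane arrangement in **C**ⁿ, with n ≥ 2. Let $f=\prod_{i=1}^e\ell_i^{m_i}$ be its equation, and put $d=\sum m_i$. For an edge L, write n(L) for its codimension and d(L) for the multiplicity of D along L.

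By the resolution of [STV], every pole of the topological zeta function $Z^{top}_{f,0}(s)$ of [DL] has the form −n(L)/d(L) for a dense edge L. The same holds for the real parts of the poles of Igusa's p-adic zeta function. The conjectures of Igusa and of Denef and Loeser predict that poles give roots of the b-function. For arrangements, Budur, Mustață and Teitler [BMT] reduced this to the equality $b_f(-n/d)=0$. That equality was proved in several cases by Budur, Saito and Yuzvinsky [BSY], and recently in general by Davis and Yang [DY]; see also [Wu].

Every candidate is therefore a root, and it remains to decide which candidates are poles. The basic case was posed in [BSY, (1.4)].

**Question (Q).** Is −n/d a pole of $Z^{top}_{f,0}(s)$?

The answer is positive for n = 2 by Veys [Ve], and for reduced D with n = 3 by [BSY, (1.8)]. Veys gave counterexamples for non-reduced D with n = 3 and for reduced D with n = 5 in [BSY, Appendix]. The motivic analogue of the residue is studied in [BSZ]. The difficulty is that the formula defining $Z^{top}_{f,0}(s)$ has terms of both signs, even at the log canonical threshold.

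We first give a formula without signs. Put E = {1,…,e}. For S ⊂ E and $a\in\mathbf R^E$, let r(S) be the dimension of the span of the $\ell_i$ with i ∈ S, and set

$$a(S)=\sum_{i\in S}a_i,\qquad \alpha_S(a)=r(S)-a(S).$$

The independence polytope and the base polytope of D are

$$\Pi=\{a\in\mathbf R_{\ge0}^E\mid \alpha_S(a)\ge0\ \text{for all }S\},\qquad P=\Pi\cap\{\alpha_E=0\}.$$

The first consists of the a ≥ 0 for which $\sum a_i\operatorname{div}(\ell_i)$ is log canonical.

For a polytope Q with support function $h_Q$, and for a in its relative interior, put

$$\Omega_Q(a)=\int e^{a\cdot v-h_Q(v)}\,dv .$$

The integral is over $\mathbf R^E$ when Q = Π, and over $\mathbf R^E/\mathbf R(1,\dots,1)$ when Q = P. The measures are normalized by the integer lattices. Thus $\Omega_Q(a)$ is (dim Q)! times the volume of the polar of Q − a. It extends to a rational function, the canonical function of Q in the sense of [ABL]. Its numerator defines the adjoint hypersurface of Q, see [KR].

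Let Z(a) be the multivariable topological zeta function of D at the origin, defined in (1.1). With m = (m₁,…,mₑ) we have $Z^{top}_{f,0}(s)=Z(-sm)$.

**Theorem 1.** *We have*

$$Z(a)=a_1\cdots a_e\,\Omega_\Pi(a),\qquad (\alpha_EZ)\big|_{\alpha_E=0}=a_1\cdots a_e\,\Omega_P(a).$$

*Consequently:*

*(i) Minus the log canonical threshold of f is always a pole of $Z^{top}_{f,0}(s)$.*

*(ii) Assume that n(L)/d(L) ≠ n/d for every dense edge L ≠ 0. Then −n/d is a pole if and only if the point (n/d)m lies outside the adjoint hypersurface of P.*

By (i), Question (Q) has a positive answer in every dimension when the origin is a good dense edge in the sense of [BSY]. Otherwise the point (n/d)m lies outside P, and the integral for $\Omega_P$ diverges there.

We call a dense edge L ≠ 0 *heavy* if n(L)/d(L) ≤ n/d. Let k be the number of heavy edges, and let k₀ be the number of those for which equality holds. Two distinct edges are *nested* if one contains the other.

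**Theorem 2.** *Assume that k ≤ 2 and that no two heavy edges are nested. Then −n/d is a pole of $Z^{top}_{f,0}(s)$ of order k₀ + 1. If k₀ = 0, its residue has sign (−1)ᵏ.*

We have k ≤ 1 if n = 2, or if n = 3 and D is reduced. So Theorem 2 contains the two positive answers above, together with the signs found there. If n ≤ 3, or if n ≤ 6 and D is reduced, the bound on k follows from the other hypothesis, see (2.2).

For the p-adic zeta function, no bound on k and no condition on the reduction are needed.

**Theorem 3.** *Let K be a finite extension of $\mathbf Q_p$, and let D be an essential, indecomposable, central arrangement in Kⁿ with equation f. If no two heavy edges are nested, then the real number −n/d is a pole of $Z^p_f(s)=\int_{\mathcal O_K^n}|f|^s\,dx$ of order k₀ + 1.*

The hypothesis on nested edges cannot be removed from Theorem 2, since each of the two examples of Veys has exactly two heavy edges, and they are nested. In (3.3) we give a reduced example of this kind with n = 4, the dimension left undecided in [BSY].

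These results concern the converse of the monodromy conjecture for arrangements. They do not advance the conjecture for arbitrary polynomials. We also do not know whether Theorem 2 holds for k ≥ 3.

The function $\Omega_P$, its expansion over orderings of E, and its description as a polar volume appear in Panzer's study of the Hepp bound [Pa]. Zeta functions of matroids and recursions for them are studied in [vdV] and [JKU]. The linearity of the conditions ord $\ell_i\ge v_i$, used in Section 3, is familiar from the study of jet schemes of arrangements [Mu].

Section 1 contains the proof of Theorem 1. Section 2 continues the integral $\Omega_P$ across the heavy edges and proves Theorem 2. Section 3 treats the p-adic case and the example.

## 1. Zeta functions and polytopes

**1.1.** Edges correspond to flats of the matroid of D, with inclusions reversed. The flat of L is the set of i such that $\ell_i$ vanishes on L. Dense edges correspond to nonempty connected flats, which we also call dense.

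Let σ be an embedded resolution of D, with components $Y_j$, open strata $Y_I^\circ$ and log discrepancies $\nu_j$. Define

$$Z(a)=\sum_I\chi\big(Y_I^\circ\cap\sigma^{-1}(0)\big)\prod_{j\in I}\frac1{\nu_j-\sum_ia_i\operatorname{ord}_{Y_j}\ell_i}.$$

For a = −sm this is the definition of $Z^{top}_{f,0}(s)$. Such points are Zariski dense as s and m vary. Hence Z(a) is independent of σ, by [DL].

The divisor attached to a flat F contributes the denominator $\alpha_F$. Blowing up only the dense edges [STV], we see that

$$Z(a)\prod_{F\ \mathrm{dense}}\alpha_F(a)\quad\text{is a polynomial.}\tag{1.1.1}$$

If all edges are blown up, the strata over the origin correspond to chains of flats ending in E. Each stratum is the product of the projective complements of the successive minors [DP]. Therefore

$$Z(a)=\sum_{\emptyset=F_0\subsetneq\dots\subsetneq F_l=E}\ \prod_{j=1}^l\frac{\chi(F_{j-1},F_j)}{\alpha_{F_j}}.\tag{1.1.2}$$

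Here χ(F,G) is the Euler characteristic of the projective complement of the minor with lattice [F,G]. It equals the derivative at 1 of the characteristic polynomial [OT]. With μ the Möbius function of the lattice of flats, this reads

$$\chi(F,G)=\sum_{F\subset G'\subset G}\mu(F,G')\,\big(r(G)-r(G')\big).\tag{1.1.3}$$

We use (1.1.3) also for F = G, where it gives 0.

**1.2. Proposition.** *For S ⊂ E put*

$$\gamma(S)=\sum_{(i_1,\dots,i_l)}\ \prod_{j=1}^l\frac{a_{i_j}}{\alpha_{\{i_1,\dots,i_j\}}},$$

*where the sum is over all orderings of S, and γ(∅) = 1. Then $Z(a)=\sum_{S\subset E}\gamma(S)$.*

*Proof.* For a flat F, let $Z_F$ be the zeta function of the subarrangement F, with $Z_\emptyset=1$. Put $Z'_F=\sum_{S\subset F}\gamma(S)$. We prove $Z_E=Z'_E$ for all essential central arrangements, decomposable or not, by induction on the rank.

By (1.1.2), the induction hypothesis and χ(E,E) = 0, we have

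$$\alpha_EZ_E=\sum_F\chi(F,E)\,Z'_F=\sum_G\big(n-r(G)\big)\sum_{F\subset G}\mu(F,G)\,Z'_F .$$

By Möbius inversion, the inner sum is the sum of γ(S) over the sets S with closure G. Hence

$$\alpha_EZ_E=\sum_S\big(n-r(S)\big)\gamma(S).\tag{1.2.1}$$

Separating the last element of an ordering gives $\alpha_S\gamma(S)=\sum_{i\in S}a_i\gamma(S\setminus i)$. Summing over S, we obtain

$$\sum_S\big(r(S)-a(S)\big)\gamma(S)=\sum_S\big(a(E)-a(S)\big)\gamma(S).$$

Thus $\sum_S r(S)\gamma(S)=a(E)Z'_E$. The right side of (1.2.1) is then $\alpha_EZ'_E$. ∎

**1.3. Support functions.** We recall some facts from [Ed]. The polytopes Π and P are the convex hulls of the indicator vectors $1_S$ of the independent sets and of the bases, respectively. Write $h=h_P$, so that $h(v)=\max_Bv(B)$ with B running over the bases. The greedy algorithm gives

$$h_\Pi(v)=\int_0^\infty r\big(\{i\mid v_i>t\}\big)\,dt,\qquad h(v)=h_\Pi(v)\ \text{ if }v\ge0.\tag{1.3.1}$$

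We also have $h(v+c1_E)=h(v)+cn$. Since r is submodular, it follows that

$$h(v\vee v')+h(v\wedge v')\le h(v)+h(v'),\tag{1.3.2}$$

where ∨ and ∧ denote the coordinatewise maximum and minimum.

If a ≥ 0 and the closure of S has connected components $G_1,\dots,G_l$, then $\alpha_S\ge\sum_j\alpha_{G_j}$. So only the dense flats are needed in the inequalities defining Π and P.

Since D is indecomposable, we have r(S) + r(E∖S) > n whenever ∅ ≠ S ≠ E. Consequently:

(1.3.3) If ∅ ≠ S ≠ E and a basis B contains a basis of E∖S, then |B ∩ S| < r(S).

In particular, the barycenter of the vertices of P satisfies $a_i>0$ for all i, and $\alpha_S>0$ for ∅ ≠ S ≠ E. These strict inequalities define the relative interior of P inside the hyperplane $\alpha_E=0$.

**1.4. Proof of Theorem 1.** Take a in the interior of Π. Decompose $\mathbf R^E$ according to the set $S=\{i\mid v_i>0\}$ and the decreasing order $v_{i_1}>\dots>v_{i_l}$ of the positive coordinates. Put $S_j=\{i_1,\dots,i_j\}$. On the corresponding cone we have unimodular coordinates

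$$v=\sum_{j=1}^lc_j1_{S_j}-\sum_{i\notin S}c'_i1_{\{i\}},\qquad c_j,c_i'\ge0.$$

By (1.3.1),

$$h_\Pi(v)-a\cdot v=\sum_j c_j\alpha_{S_j}+\sum_{i\notin S}c'_ia_i.$$

This cone therefore contributes $\prod_j\alpha_{S_j}^{-1}\prod_{i\notin S}a_i^{-1}$ to $\Omega_\Pi(a)$. The first formula follows from Proposition (1.2).

The same decomposition of $\mathbf R^E/\mathbf R1_E$ gives

$$\Omega_P(a)=\sum_{(i_1,\dots,i_e)}\ \prod_{j<e}\alpha_{S_j}^{-1}.$$

Among the functions γ(S), only γ(E) has a pole along $\alpha_E=0$. This proves the second formula.

For (i), the log canonical threshold is $c=\min_{S\ne\emptyset}r(S)/m(S)$. If 0 < t < c, every term in the expansion (1.2) of Z(tm) is positive. As t → c, each term is asymptotic to a positive constant times $(c-t)^{-l}$, where l is the number of its denominators that vanish at cm. So no cancellation occurs, and −c is a pole. Its order is the maximal number of sets in a chain of nonempty subsets S with r(S) = c·m(S).

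Under the hypothesis of (ii), the function $\alpha_EZ$ is regular at (n/d)m by (1.1.1). Since $\alpha_E(-sm)=ds+n$, assertion (ii) follows from the second formula. ∎

## 2. Continuation across the heavy edges

Put $a^0=(n/d)m$. The heavy edges correspond to the dense flats $F_1,\dots,F_k\ne E$ with $\alpha_{F_i}(a^0)\le0$. We write $\alpha_i=\alpha_{F_i}$ and $r_i=r(F_i)$. In this section we assume that no $F_i$ contains another. The bound k ≤ 2 is used only in (2.5).

**2.1. Lemma.** *The $F_i$ are pairwise disjoint. Their union F is a flat different from E, and $r(F)=\sum r_i$.*

*Proof.* All linear forms are evaluated at $a^0$.

Suppose that $F_i\cap F_j\neq\emptyset$ with i ≠ j. The components of this flat are dense and strictly contained in $F_i$, so they are not heavy. Hence $\alpha_{F_i\cap F_j}>0$. The closure G of $F_i\cup F_j$ is connected, and

$$\alpha_G\le\alpha_i+\alpha_j-\alpha_{F_i\cap F_j}<0.$$

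Since $\alpha_E=0$, the flat G is heavy. It strictly contains $F_i$, which is a contradiction.

Now let G be a component of the closure of F. It is spanned by the $F_i$ that it contains, say those with i ∈ J. Then $\alpha_G\le\sum_{i\in J}\alpha_i\le0$.

If G = E, equality holds throughout. This forces $E=\bigsqcup_{i\in J}F_i$ and $n=\sum_{i\in J}r_i$, contrary to indecomposability. So G is heavy, and hence it equals one of the $F_i$. The lemma follows. ∎

**2.2. Remark.** The lemma gives $\sum r_i\le n-1$. So k ≤ 2 if n ≤ 3.

If D is reduced, then d > n, so no hyperplane is heavy. In that case 2k ≤ n − 1, and k ≤ 2 if n ≤ 6. By Theorem 2, Question (Q) can fail in these two ranges only when two heavy edges are nested.

**2.3. Adapted coordinates.** Put $N=\mathbf R^E/\mathbf R1_E$. If a(E) = n, the function

$$\varphi_a(v)=h(v)-a\cdot v$$

is well defined on N. By (2.1), the vectors $1_{F_i}$ are linearly independent in N.

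For $t\in\mathbf R^k$ put $v_t=v+\sum_it_i1_{F_i}$. For a basis B put $\delta_i(B)=r_i-|B\cap F_i|\ge0$. Then

$$h(v_t)-\sum_it_ir_i=\max_B\Big(v(B)-\sum_it_i\delta_i(B)\Big).$$

Call B *adapted* if all $\delta_i(B)$ vanish. Adapted bases exist by (2.1). Let h′(v) be the maximum of v(B) over the adapted bases, and set

$$\psi_v(t)=h(v_t)-\sum_it_ir_i-h'(v).$$

This continuous function has the following properties.

(a) It is nonnegative and non-increasing in each $t_i$. It vanishes when all $t_i$ are large.

(b) We have $\psi_v(t\vee t')+\psi_v(t\wedge t')\le\psi_v(t)+\psi_v(t')$.

(c) It tends to +∞ as $t_i\to-\infty$, uniformly in the other variables.

Property (a) is clear. Property (b) follows from (1.3.2), because the $F_i$ are disjoint. For (c), extend a basis of $\bigcup_{j\ne i}F_j$ to a basis of $E\setminus F_i$, and then to a basis B of E. Then $\delta_j(B)=0$ for j ≠ i, and $\delta_i(B)>0$ by (1.3.3).

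By (a), (b) and (c), the zero set of $\psi_v$ is nonempty, closed and bounded below. It is also stable under increasing t and under ∧. Hence it is an orthant $t(v)+\mathbf R^k_{\ge0}$. Letting the variables other than $t_i$ tend to +∞, we find

$$t_i(v)=\max_B\frac{v(B)-h'(v)}{\delta_i(B)},$$

where B runs over the bases with $\delta_i(B)>0$ and $\delta_j(B)=0$ for j ≠ i. So t(v) is continuous and piecewise linear.

Put $\Lambda=\{w\in N\mid t(w)=0\}$. This is a closed cone, not necessarily convex. Every element of N is uniquely of the form $w_t$ with w ∈ Λ and $t\in\mathbf R^k$.

We identify Λ with $N/\sum_i\mathbf R1_{F_i}$ and give it the quotient measure dw, so that dv = dw dt. For w ∈ Λ we have h′(w) = h(w), and therefore

$$\varphi_a(w_t)=\varphi_a(w)+\sum_i\alpha_i(a)\,t_i+\psi_w(t).\tag{2.3.1}$$

**2.4. Lemma.** *There is c > 0 such that $\varphi_{a^0}(w)\ge c\|w\|$ for all w ∈ Λ.*

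*Proof.* Take w ∈ Λ∖{0}, and an adapted basis B with w(B) = h(w). Then w lies in the normal cone of P at the vertex $1_B$. On this cone we have h(v) = v(B).

By (1.3), the cone is generated in N by the following vectors:

- the vectors $-1_{\{j\}}$ with j ∉ B;
- the vectors $1_G$, where G ≠ E is dense and |B ∩ G| = r(G).

Write w as a nonnegative combination of these generators. Suppose that some $1_{F_i}$ has coefficient ε > 0. Then $w-\varepsilon1_{F_i}$ lies in the same cone. Since B is adapted, this gives $t_i(w)\le-\varepsilon$, contrary to w ∈ Λ. So only the other generators occur.

The function $\varphi_{a^0}$ is linear on the cone. On those generators it takes the values $a^0_j>0$ and $\alpha_G(a^0)>0$. Thus $\varphi_{a^0}(w)>0$, and the lemma follows by homogeneity and compactness. ∎

**2.5. Proof of Theorem 2.** By (1.1.1), the function

$$V=\alpha_E\,\alpha_1\cdots\alpha_k\,Z$$

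is regular at $a^0$. It is enough to prove $V(a^0)>0$. Indeed, exactly k₀ + 1 of the factors $\alpha_E,\alpha_1,\dots,\alpha_k$ vanish at $a^0$. Each of these vanishes to order one along the line a = −sm, and the remaining factors are negative at $a^0$.

For w ∈ Λ put $u=e^{-\psi_w}$. We claim that u is the distribution function of a probability measure $\rho_w$ on $(-\infty,0]^k$, that is,

$$u(t)=\rho_w\{\tau\mid\tau\le t\}.$$

The function u is continuous and non-decreasing. It equals 1 for t ≥ 0, and it tends to 0 when any $t_i\to-\infty$. This proves the claim for k ≤ 1.

For k = 2 we must also check that rectangles have nonnegative mass. By (b) we have $u(t\wedge t')\,u(t\vee t')\ge u(t)u(t')$. Hence

$$u(t\vee t')+u(t\wedge t')-u(t)-u(t')\ \ge\ \frac{\big(u(t\vee t')-u(t)\big)\big(u(t\vee t')-u(t')\big)}{u(t\vee t')}\ \ge\ 0 .$$

The claim follows. The measures $\rho_w$ depend measurably on w, since u is continuous in (w,t).

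Now let a lie in the relative interior of P, so that all $\alpha_i(a)>0$. By Fubini's theorem,

$$\int_{\mathbf R^k}e^{-\sum\alpha_it_i}\,u(t)\,dt=\frac1{\alpha_1\cdots\alpha_k}\int e^{-\sum\alpha_i\tau_i}\,d\rho_w(\tau).$$

Combining this with (2.3.1) and Theorem 1 gives

$$\frac{V(a)}{a_1\cdots a_e}=\int_\Lambda\int\exp\Big(-\varphi_a(w)-\sum_i\alpha_i(a)\tau_i\Big)\,d\rho_w(\tau)\,dw.\tag{2.5.1}$$

The right side also converges at $a=a^0$. This follows from (2.4), because $\alpha_i(a^0)\le0$ and $\tau_i\le0$.

Fix a′ in the relative interior of P, and put $a(z)=(1-z)a'+za^0$. The exponent in (2.5.1) is affine in z, and the integral converges for z = 0 and z = 1. So it defines a function that is holomorphic on the strip 0 < Re z < 1 and continuous on its closure.

By (1.1.1), the left side is a rational function of z without poles on [0,1]. The two sides agree for small z > 0, and hence at z = 1. The integrand is positive, so $V(a^0)>0$. ∎

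## 3. The p-adic case and an example

**3.1.** Let K be a p-adic field with valuation ring 𝒪, uniformizer π and residue field of cardinality q. Normalize the Haar measure by vol(𝒪ⁿ) = 1. The constructions of (2.1)–(2.4) depend only on the rank function, so they apply to an arrangement in Kⁿ.

Let Σ = 𝒪ⁿ∖π𝒪ⁿ, and put

$$I(a)=\int_\Sigma\prod_j|\ell_j(x)|^{-a_j}\,dx .$$

By homogeneity, $Z^p_f(s)=I(-sm)/(1-q^{-n-ds})$. Igusa's computation [Ig, §8.2], carried out on the resolution of [STV], shows that

$$I(a)\prod_{G\ne E\ \mathrm{dense}}\big(1-q^{-\alpha_G(a)}\big)\quad\text{extends to an entire function.}\tag{3.1.1}$$

For $v\in\mathbf Z^E$ consider the lattice

$$M(v)=\{x\in K^n\mid\operatorname{ord}\ell_j(x)\ge v_j\ \text{for all }j\}.$$

Its dual is $M^*(v)=\sum_j\pi^{-v_j}\mathcal O\ell_j$, which has volume $\max_Bq^{v(B)}|\det(\ell_j)_{j\in B}|$. Hence

$$\operatorname{vol}M(v)\asymp q^{-h(v)}.\tag{3.1.2}$$

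Here ≍ means that the ratio lies between two positive constants depending only on the $\ell_j$.

Take a in the relative interior of P. Summing geometric series gives

$$\prod_j|\ell_j|^{-a_j}=\prod_j(1-q^{-a_j})\sum_{v\in\mathbf Z^E}q^{a\cdot v}\,1_{M(v)}.$$

Since a(E) = n, for every c ∈ **Z** we have

$$q^{a\cdot(v+c1_E)}\operatorname{vol}\big(M(v+c1_E)\cap\Sigma\big)=q^{a\cdot v}\operatorname{vol}\big(M(v)\cap\pi^{-c}\Sigma\big).$$

Summing over c, we obtain the analogue of Theorem 1:

$$I(a)=\prod_j(1-q^{-a_j})\sum_{v\in\mathbf Z^E/\mathbf Z1_E}q^{a\cdot v}\operatorname{vol}M(v).\tag{3.1.3}$$

**3.2. Proof of Theorem 3.** Let Λ′ be the set of $w\in\mathbf Z^E/\mathbf Z1_E$ with $t(w)\in(-1,0]^k$. Every v in (3.1.3) is uniquely of the form $w_t$ with w ∈ Λ′ and $t\in\mathbf Z^k$.

For w ∈ Λ′ we have $\psi_w(0)=0$, that is, h′(w) = h(w). The points of Λ′ are at bounded distance from Λ. So (2.4) gives

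$$\sum_{w\in\Lambda'}q^{-\varphi_{a^0}(w)}<\infty.\tag{3.2.1}$$

Fix w ∈ Λ′, together with a representative in $\mathbf Z^E$. Let $X_i$ be the K-span of the $\ell_j$ with $j\in F_i$. By (2.1), the sum $X=\sum_iX_i$ is direct. Put

$$A_i=\sum_{j\in F_i}\pi^{-w_j}\mathcal O\ell_j,\qquad A_0=\sum_{j\notin F}\pi^{-w_j}\mathcal O\ell_j,\qquad A(t)=\bigoplus_{i=1}^k\pi^{-t_i}A_i .$$

Then $M^*(w_t)=A_0+A(t)$. The image of this lattice in $(K^n)^*/X$ does not depend on t, and its intersection with X is $(A_0\cap X)+A(t)$. So there is c(w) > 0 such that

$$\operatorname{vol}M(w_t)=c(w)\,q^{-\sum t_ir_i}\,u_w(t),\qquad u_w(t)=[A_0\cap X:A_0\cap A(t)]^{-1}.$$

Give the compact group $A_0\cap X$ its Haar probability measure. For an element $y=(y_1,\dots,y_k)$, let $\tau_i(y)\in\mathbf Z\cup\{-\infty\}$ be the infimum of the integers b with $y_i\in\pi^{-b}A_i$. Then $u_w(t)$ is the probability that τ ≤ t. So here $u_w$ is a distribution function for every k.

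Apply (3.1.2), first for large t and then for arbitrary t. We find

$$c(w)\asymp q^{-h(w)},\qquad u_w(t)\asymp q^{-\psi_w(t)}.\tag{3.2.2}$$

By (2.3)(c), each $\tau_i$ is finite almost everywhere.

Since $\psi_w(0)=0$, the length of $(A_0\cap X)/(A_0\cap A(0))$ is bounded by an integer b₀ independent of w. This module is therefore killed by $\pi^{b_0}$, and $\tau_i\le b_0$.

Let $\mathbf E_w$ denote expectation on $A_0\cap X$. Summing (3.1.3) over t gives

$$I(a)\prod_{i=1}^k\big(1-q^{-\alpha_i}\big)=\prod_j(1-q^{-a_j})\sum_{w\in\Lambda'}q^{a\cdot w}c(w)\,\mathbf E_w\big(q^{-\sum\alpha_i\tau_i}\big)$$

for a in the relative interior of P.

At $a=a^0$ the expectations are uniformly bounded, because $\alpha_i(a^0)\le0$ and $\tau_i\le b_0$. By (3.2.1) and (3.2.2), the series converges there, and its sum is positive.

By (3.1.1), the left side is holomorphic near the segment from a′ to $a^0$. The continuation argument of (2.5) now shows that it is positive at $a^0$. Theorem 3 follows from $Z^p_f(s)=I(-sm)/(1-q^{-n-ds})$. ∎

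**3.3. Example.** Consider the reduced indecomposable arrangement with n = 4 and d = 12 given by

$$f=z\,u\,(u+z)\,(x+y+z)\prod_{j=1}^8(x-jy).$$

We show that −1/3 is not a pole of $Z^{top}_{f,0}(s)$. The example and the computation are modelled on the five-dimensional example of Veys [BSY, A.2].

Apart from the hyperplanes and the origin, the dense edges are

$$L_1=\{x=y=z=0\},\qquad L_2=\{x=y=0\},\qquad L_3=\{z=u=0\}.$$

At s = −1/3 their forms n(L) + s·d(L) take the values −1/3, −2/3 and 1, respectively. So the heavy edges are L₁ and L₂, and they are nested. Each hyperplane contributes the factor β = 1/(1+s) = 3/2.

The value of $(12s+4)Z^{top}_{f,0}(s)$ at s = −1/3 is a sum over the strata of the blow-up of **P**³ along these edges. We group the strata by their images in **P**³.

*The open set z ≠ 0.* This is the product of an affine plane with coordinates x, y and an affine line with coordinate u. The plane carries eight concurrent lines and a ninth line meeting them in eight distinct points. It contributes

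$$7-15\beta+8\beta^2+\frac{-6+8\beta}{-2/3}=-\frac{13}2 .$$

The line has two marked points and contributes −1 + 2β = 2. The product is −13.

*The point* **P**(L₁). Its preimage is the same blown-up plane, completed by the line z = 0. That line carries nine marked points. The contribution is

$$\frac1{-1/3}\Big(-\frac{13}2+\beta(-7+9\beta)\Big)=-\frac{39}4 .$$

*The line* **P**(L₃). Its preimage is **P**¹ × **P**¹, with nine marked points on one factor and three on the other. The contribution is

$$(-7+9\beta)(-1+3\beta)=\frac{91}4.$$

*The rest of the plane z = 0.* Scaling u gives a free **C**\*-action that preserves the strata. The contribution is 0.

The total is −13 − 39/4 + 91/4 = 0. Hence Question (Q) has a negative answer for reduced arrangements in **C**⁴.
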